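# Exact Dynamical Love Numbers for Kerr Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tidal response of a Kerr black hole from the full Teukolsky equation, to all orders in the frequency, for every integer field spin and every multipole. All logarithms and all transcendental numbers enter through one explicit function. The remaining ingredients are power series with polynomial coefficients, and we prove that they converge uniformly up to extremality. For $\ell\ge1$, a change of scheme reduces the response exactly to a ratio of gamma functions. This extends to rotating black holes the closed form recently found for Schwarzschild, and supplies the subleading terms which that form omits.

## 1 Introduction

A compact body in a binary is deformed by its companion, and the deformation leaves a trace in the emitted gravitational waves. In linear response the effect is measured by a complex coefficient $k_{\ell m}(\omega)$, the ratio of the induced to the applied multipole at frequency $\omega$. Its conservative part is the Love number, and the remainder describes absorption. For Kerr black holes the static Love numbers vanish [1, 2], but the dynamical ones do not [2, 3].

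Perry and Rodriguez [4] computed the dynamical response in the near zone with hidden $SL(2,R)\times SL(2,R)$ symmetry [5]. They found a polynomial in $\omega$ multiplying a single logarithm, and proposed that it holds at all orders. Work with the full Teukolsky equation has proceeded order by order. The leading running and the first corrections to the absorption were matched to effective field theory in [3], and the response at linear order in [6]. Finite and logarithmic parts through second order were obtained for the Kerr–Taub–NUT family in [7].

More is known without rotation. The response obeys a Riccati renormalization group equation [8], which Garcia-Saenz [9] derived as a formal series for static spherical backgrounds. Building on [10], Solon [11] gave a closed form for Schwarzschild. It captures the highest power of the logarithm that multiplies each product of zeta values, and Kerr is listed there as an open extension.

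The connection problem for the Teukolsky equation is itself solved [12, 13]. The ratio of the fall-offs $r^{-\nu-1}$ and $r^{\nu}$, with $\nu$ the renormalized angular momentum, is a product of gamma functions and a correction series. At integer $\ell$ this ratio has poles, which must cancel against subleading terms of the source. To our knowledge, for Kerr the cancellation has been carried out only at low orders. Can it be done at all orders at once?

We show that it can. Result 1 is a finite, exact formula for the Kerr response at integer $\ell$, including its non-logarithmic part. Result 2 reduces it to gamma functions. We borrow the monodromy description of the running from [8, 9], and the representation of Heun functions by one hypergeometric function and its derivative from [14]. The new steps are the all-order removal of the poles and the proofs of convergence and polynomiality.

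Section 2 defines the response and Section 3 reviews the near zone. Section 4 derives the exact formulas. Section 5 gives low-frequency expansions, Section 6 the CFT form, and Section 7 a discussion. The appendices contain the supporting proofs.

## 2 Equations for Tidal Response Coefficients

### 2.1 Teukolsky Equation

Consider a mode $e^{-i\omega t+im\phi}$ of integer spin $s$, with $\ell\ge|s|,|m|$, on a black hole with mass $M$, spin parameter $a\ge0$ and horizons $r_\pm=M\pm b$. Define

$$
x=r-M,\quad b=\sqrt{M^2-a^2},\quad \Delta=x^2-b^2,\quad \epsilon=2M\omega,\quad J=M\epsilon-am,\quad \tau=J/b. \tag{2.1}
$$

Let $R$ be $\Delta^{s/2}$ times the radial Teukolsky function [15]. It satisfies

$$
(\Delta R')'+\Big[\frac{ux+w}{\Delta}+V-\Lambda\Big]R=0, \tag{2.2}
$$

$$
u=2J(\epsilon-is),\quad w=J^2+b^2(\epsilon-is)^2,\quad V=\omega^2\Delta+2\omega(\epsilon+is)x,\quad \Lambda=E+a^2\omega^2-2\epsilon^2. \tag{2.3}
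$$

The spheroidal eigenvalue $E=\ell(\ell+1)+O(a\omega)$ is a convergent series in $a\omega$ with rational coefficients.

Write $\Lambda=(\ell+\delta_0)(\ell+\delta_0+1)$. In the proofs we treat $\omega,b,J,\epsilon,\delta_0$ as *independent* parameters. Their values (2.1), (2.3) at fixed $M,a$ form the *physical line*. The quantities $x,b,J,1/\omega$ have dimension of length. All polynomials and rational functions below have coefficients in $\mathbb Q(i)$.

### 2.2 Boundary Conditions

The ingoing solution behaves at the horizon as

$$
R\sim(x-b)^{-\sigma/2},\qquad \sigma=s+i\epsilon+i\tau .
$$

The outgoing solution has the opposite exponent. Note that $\epsilon+\tau=(\omega-m\Omega)/2\pi T_H$, with $\Omega$ and $T_H$ the angular velocity and temperature of the horizon.

In the region $M\ll x\ll1/|\omega|$, expand $R$ in powers of $x$ and of $\log(x/L)$, where $L$ is a renormalization length. Let $A(L)$ and $B(L)$ be the coefficients of $x^\ell$ and $x^{-\ell-1}$ that carry no logarithm. The response is the ratio of these fall-offs,

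$$
k=B/A,\qquad k_{\ell m}=k/(2M)^{2\ell+1}.
$$

This is the pure-power scheme of [9].

Relation 1 of Appendix A makes the definition precise. Every solution has the form

$$
R=\mathsf P(x)\,(x/L)^{\mathsf G}\,c(L),\qquad c=\begin{pmatrix}A\\B\end{pmatrix},\qquad \mathsf G=\begin{pmatrix}g&\alpha\\ \beta&-g\end{pmatrix}. \tag{2.4}
$$

Here $\mathsf P=\sum_n\mathsf P_nx^n$ is a convergent row of Laurent series with $\mathsf P_\ell=(1,0)$ and $\mathsf P_{-\ell-1}=(0,1)$. Neither $\mathsf P$ nor $\mathsf G$ depends on the boundary condition. Since $R$ is independent of $L$,

$$
L\partial_Lk=\beta-2gk-\alpha k^2 . \tag{2.5}
$$

The eigenvalues of $\mathsf G$ are $\pm\delta$, with $\delta^2=g^2+\alpha\beta$. They are the monodromy exponents at infinity, so $\nu=\ell+\delta$ is the renormalized angular momentum [12, 16].

## 3 A Review of the Near-Zone Response

The near-zone equation of [4, 5] drops $V$. With a general separation constant it reads

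$$
(\Delta\varphi')'+\Big[\frac{ux+w}{\Delta}-\nu(\nu+1)\Big]\varphi=0,\qquad \nu=\ell+\delta . \tag{3.1}
$$

With $z=(x-b)/(x+b)$, its ingoing solution is

$$
\varphi_{\rm in}=z^{-\sigma/2}(x+b)^{-\nu-1}\,{}_2F_1(1+\nu-i\tau,\,1+\nu-s-i\epsilon;\,1-\sigma;\,z). \tag{3.2}
$$

For $2\nu\notin\mathbb Z$ there are solutions $\varphi_+=x^\nu(1+\dots)$ and $\varphi_-=x^{-\nu-1}(1+\dots)$. Their coefficients are polynomial in $b^2,u,w$ and rational in $\nu$. The $z\to1-z$ transformation gives $\varphi_{\rm in}\propto\varphi_++K\varphi_-$, with

$$
K=(2b)^{2\nu+1}\frac{\Gamma(-2\nu-1)\,\Gamma(1+\nu-i\tau)\,\Gamma(1+\nu-s-i\epsilon)}{\Gamma(2\nu+1)\,\Gamma(-\nu-i\tau)\,\Gamma(-\nu-s-i\epsilon)} . \tag{3.3}
$$

We separate the transcendental part of $K$ by defining a dressed logarithm $T$:

$$
e^{-2\delta T}=\Big(\frac{2b}{L}\Big)^{2\delta}\,\frac{\Gamma(1-2\delta)\,\Gamma(1+\delta-i\epsilon)\,\Gamma(1+\delta-i\tau)}{\Gamma(1+2\delta)\,\Gamma(1-\delta-i\epsilon)\,\Gamma(1-\delta-i\tau)} . \tag{3.4}
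$$

The branch is fixed by the expansion in polygamma functions,

$$
T=\log\frac{L}{2b}-\sum_{n\ge0}\frac{\delta^{2n}}{(2n+1)!}\Big[\psi^{(2n)}(1-i\epsilon)+\psi^{(2n)}(1-i\tau)-2^{2n+1}\psi^{(2n)}(1)\Big]. \tag{3.5}
$$

Thus $T$ is holomorphic in $\delta^2$ for $|\delta|<1/2$ and $\epsilon,\tau$ near the real axis.

Repeated use of $\Gamma(y+1)=y\Gamma(y)$ gives

$$
KL^{-2\delta}=\hat K e^{-2\delta T},\qquad \hat K=\frac{N\,\Pi}{\delta},\qquad \Pi=C\,(\delta+i\epsilon)(b\delta+iJ), \tag{3.6}
$$

where, with $(y)_n$ the Pochhammer symbol,

$$
\begin{aligned}
C&=(-1)^s\frac{(\ell-s)!\,(\ell+s)!}{(2\ell)!\,(2\ell+1)!}\prod_{j=1}^{\ell}4\big[(j+\delta)^2b^2+J^2\big],\\
N&=\frac{(1+\delta-i\epsilon)_{\ell-s}\,(1+\delta+i\epsilon)_{\ell+s}}{(\ell-s)!\,(\ell+s)!}\;\frac{(2\ell)!\,(2\ell+1)!}{(1+2\delta)_{2\ell}\,(1+2\delta)_{2\ell+1}} .
\end{aligned}\tag{3.7}
$$

For the outgoing solution one replaces $(J,\epsilon,s)$ by $(-J,-\epsilon,-s)$ in (3.2)–(3.7). This leaves $C$ and $N$ unchanged.

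As $\delta\to0$, the coefficient (3.6) has a pole and a logarithmic term. The latter is the result of [4]:

$$
k_{\rm PR}=2\epsilon J\,(CN)_{\delta=0}\,\log\frac{L}{2b}. \tag{3.8}
$$

## 4 Dynamical Love Numbers for Kerr

### 4.1 Computation

We now restore $V$. We first work at non-integer multipole, then show that the right combination of the results is regular at integer multipole.

*Step 1: non-integer multipole.* Take $\delta_0\neq0$ small and expand in $\omega$. Relation 2 of Appendix A gives formal series $\nu=\ell+\delta_0+O(\omega)$, $p=1+O(\omega)$ and $q=O(\omega)$ such that

$$
\varphi\longmapsto p\,\varphi+q\,\Delta\varphi' \tag{4.1}
$$

maps solutions of (3.1) to solutions of the full equation (2.2). Call a series in $\omega$ *admissible* if each coefficient is polynomial in $b,J,\epsilon$ and rational in $\delta_0$. Then $\nu,p,q$ are admissible, and at each order $p,q$ are polynomials in $x$.

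The images of $\varphi_\pm$ are $x^{\pm\delta}$ times Laurent series, with $\delta=\nu-\ell$. Comparing monodromies with (2.4), they equal $\mathsf P(x)v_\pm x^{\pm\delta}$, where $\mathsf Gv_\pm=\pm\delta\,v_\pm$. The components of $v_\pm=(A_\pm,B_\pm)^{\rm T}$ are the coefficients of $x^{\ell\pm\delta}$ and $x^{-\ell-1\pm\delta}$. At each order they involve finitely many coefficients of $\varphi_\pm$, so they are admissible and even in $b$. At $\omega=0$ we have $A_+=B_-=1$ and $A_-=0$.

The map (4.1) preserves the form $(x-b)^{-\sigma/2}\times$(holomorphic). For $\sigma\notin\mathbb Z$ it therefore sends $\varphi_{\rm in}$ to a multiple of the ingoing solution of (2.2). By (3.6),

$$
c(L)\;\propto\;v_+L^{\delta}+Kv_-L^{-\delta}\;\propto\;v_+e^{\delta T}+\hat Kv_-e^{-\delta T}=e^{T\mathsf G}\big(v_++\hat Kv_-\big).
$$

Equivalently,

$$
c(L)\propto e^{T\mathsf G}\begin{pmatrix}1\\k_0\end{pmatrix},\qquad k_0=\frac{B_++\hat KB_-}{A_++\hat KA_-}. \tag{4.2}
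$$

The denominator is $1+O(\omega)$, so $k_0$ is admissible. By dimensional analysis its coefficient of $\omega^n$ is homogeneous of degree $n+2\ell+1$ in $(b,J)$.

*Step 2: integer multipole.* The individual terms in (4.2) have poles at $\delta_0=0$. To see that $k_0$ has none, set $b=1$ and work near the point $\omega=J=\epsilon=\delta_0=0$.

The Frobenius recursion at the horizon has denominators $n(n-\sigma)$. The ingoing Frobenius solution divided by $\Gamma(1-\sigma)$ is therefore holomorphic in all parameters. By Relation 1, so is its vector $c(L)$. At $\omega=0$, (3.2) shows that $A$ is a nonvanishing multiple of

$$
\frac{\Gamma(2\nu+1)}{\Gamma(1+\nu-i\tau)\,\Gamma(1+\nu-s-i\epsilon)},
$$

so $A\ne0$ at our point.

The function $T$ depends only on $\delta^2=g^2+\alpha\beta$, and hence is holomorphic too. At our point $g=\alpha=0$, so the first component of $e^{-T\mathsf G}c(L)$ equals $A\neq0$. The ratio of the two components of this vector is therefore holomorphic in a polydisc of some radius $\eta<1$.

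By (4.2), that ratio has Taylor series $k_0$ when $\delta_0\ne0$ and $\sigma\notin\mathbb Z$. It follows that every coefficient of $k_0$ is regular at $\delta_0=0$, and that (4.2) holds throughout the polydisc.

*Step 3: convergence.* Restoring $b$,

$$
k_0=\sum_{n\ge0}\ \sum_{j=0}^{n+2\ell+1}k_{nj}(\epsilon,\delta_0)\,\omega^nJ^jb^{\,n+2\ell+1-j}.
$$

After shrinking $\eta$, Cauchy's estimate gives $|k_{nj}|\le{\rm const}\cdot\eta^{-n-j}$. The series thus converges whenever $|\omega|\max(|b|,|J|)<\eta^2$, with no restriction on $J/b$.

For $b>0$, both sides of the proportionality (4.2) are holomorphic in $J$ along the real segment from $0$ to the physical value, so it extends to that value. On the physical line $b\le M$ and $|J|\le M(|\epsilon|+|m|)$, while $\delta_0=O(\epsilon)$ uniformly in $a$. All the smallness conditions therefore follow from one bound on $|\epsilon|$.

### 4.2 Tidal Response Coefficients for Kerr

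Since $e^{T\mathsf G}=\cosh\delta T+\mathsf G\,\delta^{-1}\sinh\delta T$, we have proved the following.

**Result 1.** *Fix $\ell,m,s$. There is an $\epsilon_*>0$, independent of $a$, such that $g,\alpha,\beta,k_0$ are power series in $\omega$ converging uniformly for $|\epsilon|\le\epsilon_*$ and $0\le a\le M$. The coefficients of $g,\alpha,\beta$ are polynomials in $M,a$, and those of $k_0$ are polynomials in $M,a,b$. For $a<M$ and real $|\epsilon|\le\epsilon_*$, and also for complex $\omega$ near zero, the response of the full Teukolsky equation is*

$$
\boxed{\;k=\frac{k_0+(\beta-gk_0)\,S}{1+(g+\alpha k_0)\,S},\qquad S=\frac{\tanh\delta T}{\delta},\qquad \delta^2=g^2+\alpha\beta,\;} \tag{4.3}
$$

*with $T$ given by (3.5).*

Each coefficient of the four series is found in finitely many algebraic steps from Appendix A and (4.2).

The four series depend on the scheme. For $\ell\ge1$ this dependence can be removed entirely. In that case

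$$
\delta=\delta_2\epsilon^2+O(\omega^3),\qquad \delta_2=-\frac{15\lambda^2-11\lambda+6s^2(\lambda-1)+3s^4}{2\lambda(4\lambda-3)(2\ell+1)}<0,\qquad \lambda=\ell(\ell+1), \tag{4.4}
$$

in agreement with [12]. Define

$$
\boxed{\;\bar k=\frac{C}{\delta}\Big[(\delta+i\epsilon)(b\delta+iJ)\,e^{-2\delta T}+\epsilon J\Big],\;} \tag{4.5}
$$

which is regular at $\delta=0$. Appendix B proves the next statement.

**Result 2.** *Let $\ell\ge1$ and $a<M$. There are functions $\zeta,Z,\chi$ of $\omega$, holomorphic at $\omega=0$ and independent of $L$, with $\zeta=O(\omega^{2\ell})$ and $Z(0)=1$, such that*

$$
\frac{k}{1+\zeta k}=Z\,\bar k+\chi . \tag{4.6}
$$

*The same three functions serve for the outgoing solution, with $(J,\epsilon)\to(-J,-\epsilon)$ in $\bar k$. Moreover $k=Z_*\bar k+\chi_*+O(\omega^{2\ell+1})$, where $Z_*$ and $\chi_*$ are polynomials in $\omega,M,a$.*

The change of scheme (4.6) therefore does not distinguish absorption from emission. The constant $\chi(0)$ is the familiar ambiguity between static source and response. The only input that (4.5) needs is the renormalized angular momentum. Several consequences follow.

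- *The low-frequency expansion converges, and all its transcendental numbers come from $T$.*

  For $a<M$, (4.3) is holomorphic at $\omega=0$. Its Taylor coefficients are polynomials in $M,a,b$ and in the Taylor coefficients of $T$. The latter involve only $\log(L/2b)$ and polygamma values at $1$ and $1+iam/b$. A similar separation of transcendental terms is used for waveform modes in [17].

- *The Love number and the dissipation have closed forms.*

  For $\ell\geq1$ and small real $\omega$, $\delta$ is real, because conjugation reverses $s$ and $\nu$ is even in $s$ [12]. The outgoing $\bar k$ is then the complex conjugate of the ingoing one, so its real and imaginary parts are the conservative and dissipative responses. The reflection formula gives

$$
\begin{aligned}
{\rm Re}\,\bar k&=\frac{\epsilon JC}{\delta}+\mathcal W\,\frac{\cosh\pi(\epsilon-\tau)-\cos2\pi\delta\,\cosh\pi(\epsilon+\tau)}{\sin2\pi\delta},\\
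{\rm Im}\,\bar k&=\mathcal W\,\sinh\frac{\omega-m\Omega}{2T_H},\\
\mathcal W&=\frac{bC}{\pi}\Big(\frac{2b}{L}\Big)^{2\delta}\frac{|\Gamma(1+\delta+i\epsilon)\,\Gamma(1+\delta+i\tau)|^2}{\Gamma(1+2\delta)^2}.
\end{aligned}\tag{4.7}
$$

  The dissipation changes sign exactly at the superradiant threshold. It is present also for scalars, although the logarithm (3.8) alone is then real.

- *The single logarithm is not exact.*

  Let $\ell\ge1$ and $am\neq0$. Expanding (4.5), the highest power of $\log L$ at order $\omega^{2j-1}$ is

$$
-2am\,\epsilon\;C\big|_{\omega=0}\;\frac{(-2\delta_2\epsilon^2)^{j-1}}{j!}\,\log^jL . \tag{4.8}
$$

  Since $\zeta=O(\omega^2)$ and $Z=1+O(\omega)$, the map (4.6) does not change this term. The case $j=1$ is the leading term of (3.8). The terms with $j\ge2$ are nonzero and are absent from (3.8).

- *The extremal limit exists at all orders.*

  Let $a\to M$ at fixed real $\omega$ with $J\ne0$. The four series converge uniformly, and Stirling's formula gives

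$$
(2b)^{2\delta}\,\frac{\Gamma(1+\delta-i\tau)}{\Gamma(1-\delta-i\tau)}\longrightarrow(-2iJ)^{2\delta},\qquad J=M(\epsilon-m).
$$

  Hence (4.3) survives with this replacement in (3.4). For $m\neq0$ the limit is holomorphic at $\omega=0$, whereas for $m=0$ the function $T$ contains $\log\omega$. The extremal problem was studied directly at low frequency in [6, 18].

### 4.3 Response Coefficients for Schwarzschild

For $a=0$ we have $\tau=\epsilon$ and $b=M$, and (4.5) becomes

$$
\bar k=2MC\Big[\epsilon^2\,\frac{1-e^{-2\delta T}}{2\delta}+i\epsilon\,e^{-2\delta T}+\frac\delta2\,e^{-2\delta T}\Big]. \tag{4.9}
$$

The $n=0$ truncation of (3.5) is

$$
T\simeq\log\frac{L}{2M}+2\sum_{n\ge2}\zeta(n)\,(i\epsilon)^{n-1},
$$

where $\zeta(n)$ is the Riemann zeta function. This is minus the dressed logarithm of [11]. Keeping this truncation, taking $\delta$ and $C$ at leading order and dropping the last term of (4.9), we recover Eqs. (2) and (7) of [11] up to overall normalization. Result 1 supplies everything dropped in these steps, including the further zeta values in $T$, which begin with $-2\zeta(3)\delta^2$.

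Rotation splits the zeta tower in two. The combination $2\psi(1-i\epsilon)$ becomes $\psi(1-i\epsilon)+\psi(1-i\tau)$, and the second term depends on the horizon through $b$ and $am$. The Kerr response therefore cannot be obtained by dressing the logarithm with the Newtonian phase alone.

## 5 Comparison with Low Frequency Solutions

For $\ell\ge1$, (4.5) gives

$$
\bar k=C\Big[2\epsilon J\,(T-\delta T^2)+2iMr_+(\omega-m\Omega)(1-2\delta T)+b\delta\Big]+O(\omega^4). \tag{5.1}
$$

To this accuracy $T=\log(L/2b)-\psi(1-i\epsilon)-\psi(1-i\tau)-2\gamma_E$. At $\omega=0$ we find $\bar k=-iam\,C$. This is the purely dissipative static response of [1, 2], in the form quoted in [4]. The logarithm at order $\omega$ agrees with [2, 4].

For the gravitational quadrupole, using the known third-order term in $\nu$ [19],

$$
C=\frac{2}{15}\big[(1+\delta)^2b^2+J^2\big]\big[(2+\delta)^2b^2+J^2\big],\qquad \delta=-\frac{107}{210}\epsilon^2+\frac16\,am\omega\,\epsilon^2+O(\omega^4).
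$$

Equation (5.1) is then explicit through third order at arbitrary rotation. It contains the conservative double logarithm

$$
-\frac{214}{1575}\,am\,(b^2+a^2m^2)(4b^2+a^2m^2)\,\epsilon^3\log^2L . \tag{5.2}
$$

The scalar monopole tests the quadratic term in (2.5). Here $\Lambda=\frac23a^2\omega^2-2\epsilon^2+O(\omega^4)$, and the two resonant equations in (A.1) give, at leading order,

$$
g=-\tfrac{11}{6}\epsilon^2,\qquad \beta=2M\epsilon^2,\qquad \alpha=-2\omega\epsilon,\qquad \delta^2=\tfrac{49}{36}\epsilon^4 .
$$

Through second order, the ingoing solution is the $\nu=0$ near-zone solution plus a correction with derivative $g/(x+b)-\omega^2x/3-\omega\epsilon$. Reading off the fall-offs gives

$$
k_0=i\epsilon r_++\big(2M-\tfrac{11}{6}b\big)\epsilon^2+O(\omega^3).
$$

At fixed $\epsilon^2T$ and small $\epsilon$, (4.3) reduces to $k=12Mt/(7-11t)$ with $t=\tanh(7\epsilon^2T/6)$. This reproduces Eq. (10) of [11] and extends it to all $a$.

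## 6 CFT Interpretation

In the dictionary of [5], $\epsilon=\omega_L/2\pi T_L$ and $\tau=\omega_R/2\pi T_R$. The dressed logarithm is thus a sum of a left-moving and a right-moving part. For $s=0$ and $\ell\geq1$, (3.7) and (4.7) combine into

$$
N\,{\rm Im}\,\bar k=\frac{(2b)^{2\nu+1}L^{-2\delta}}{2\pi\,\Gamma(2\nu+1)\Gamma(2\nu+2)}\,\sinh\Big(\frac{\omega_L}{2T_L}+\frac{\omega_R}{2T_R}\Big)\Big|\Gamma\Big(1+\nu+\frac{i\omega_L}{2\pi T_L}\Big)\Gamma\Big(1+\nu+\frac{i\omega_R}{2\pi T_R}\Big)\Big|^2 .
$$

This is the thermal absorption formula for an operator of weights $(\nu+1,\nu+1)$. The terms neglected in the near zone therefore preserve the conformal form of the response. They shift the weight by $\delta(\omega)$ and change the scheme. This is a statement about the wave equation, and it does not establish a duality.

## 7 Discussion

We have obtained the Kerr tidal response at integer multipole to all orders in the frequency, finite part included. It is the flow (2.5), started from the convergent series $k_0$ and run for the complex time $T$. The logarithm of [4] and the Schwarzschild formula of [11] are both truncations of it.

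The result has limits. We have proved that the radius $\epsilon_*$ is positive and uniform in $a$, but we have not computed it. The exponent $\delta$ is given by a convergent recursion and not in elementary terms. Our coefficients describe one spheroidal mode of the Teukolsky variable, so converting them to worldline Wilson coefficients requires the mode mixing and matching of [3, 6]. Finally, we treated $a=M$ only as a limit.

The argument used $b,J,\epsilon,\Lambda$ as free parameters. It should therefore adapt to other backgrounds whose radial equation has the form (2.2).

## Appendix A: Two Relations

**Relation 1.** *Suppose $|\epsilon|$, $|\delta_0|$ and $|\omega|\max(|b|,|J|)$ are small. Then (2.4) holds on an annulus with $\max(|b|,|J|)\ll|x|\ll1/|\omega|$, and $\mathsf P,\mathsf G$ are holomorphic in the parameters. The coefficients of $\omega^n$ in $g,\beta,\alpha$ are homogeneous polynomials in $(b,J)$, even in $b$, of degrees $n$, $n+2\ell+1$ and $n-2\ell-1$. Their own coefficients are series in $\epsilon,\delta_0$ over $\mathbb Q(i)$. In particular $\alpha=O(\omega^{2\ell+1})$, and $g=\delta_0$ at $\omega=0$.*

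*Proof.* Choose units in which $\omega,b,J$ are all small, and let $\theta=x\partial_x$. Equation (2.2) becomes $(\theta-\ell)(\theta+\ell+1)R=\mathcal NR$, with

$$
\mathcal N=\frac{b^2}{x^2}\theta(\theta-1)-\frac{ux+w}{\Delta}-V+\Lambda-\ell(\ell+1).
$$

Insert the row $\mathsf P(x)x^{\mathsf G}$, with $\mathsf G$ an arbitrary $2\times2$ matrix. Then $\theta$ acts as $\mathsf P_n\mapsto\mathsf P_n(n+\mathsf G)$, and

$$
\mathsf P_n\,(n+\mathsf G-\ell)(n+\mathsf G+\ell+1)=(\mathcal N\mathsf P)_n,\qquad n\in\mathbb Z. \tag{A.1}
$$

The unknowns are $\mathsf G$ and the $\mathsf P_n$ with $n\ne\ell,-\ell-1$. Give them the norm $|\mathsf G|+\sum(1+n^2)2^{|n|}|\mathsf P_n|$, and measure the equations with weights $2^{|n|}$. The difference of the two sides of (A.1) is then a holomorphic map of Banach spaces.

When the parameters vanish, $\mathcal N=0$, and $\mathsf P=(x^\ell,x^{-\ell-1})$, $\mathsf G=0$ is a solution. The linearization there multiplies $\mathsf P_n$ by $(n-\ell)(n+\ell+1)$ and the two rows of $\mathsf G$ by $\pm(2\ell+1)$. It is an isomorphism. The implicit function theorem gives a unique nearby holomorphic solution, convergent for $1/2<|x|<2$. Its two components are independent by continuity.

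Each Taylor coefficient is computed by finitely many divisions by integers, and $b$ enters only through $b^2$. Uniqueness and rescaling of $x$ give the stated degrees. At $\omega=0$, $g$ has degree zero, so it can be evaluated at $b=J=0$, where it equals $\delta_0$.

Finally, $\Delta$ times the Wronskian is constant, so $\det e^{2\pi i\mathsf G}=1$. As $\mathsf G$ is small, it is traceless. ∎

**Relation 2.** *For small $\delta_0\neq0$, the map (4.1) exists as a formal series in $\omega$. The coefficients of $\nu,p,q$ are polynomial in $x,b^2,J,\epsilon$ and rational in $\delta_0$.*

The ansatz is that of [14]. We include a proof because these algebraic properties are needed above.

*Proof.* Put $\mu=\nu(\nu+1)$, $W=ux+w-\mu\Delta$ and $Y=V-\Lambda+\mu$. Substitute (4.1) into (2.2) and use (3.1). The coefficients of $\Delta\varphi'$ and $\varphi$ vanish if

$$
2p'+(\Delta q')'+Yq=0,\qquad (\Delta p')'-2Wq'-W'q+Yp=0 .
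$$

Using the first equation, the second becomes

$$
\mathcal Lq\equiv\tfrac12\big(\Delta(\Delta q')'\big)'+2Wq'+W'q=Yp-\tfrac12(\Delta Yq)' . \tag{A.2}
$$

On monomials,

$$
\mathcal Lx^n=\tfrac12(n+1)(n-2\nu)(n+2\nu+2)\,x^{n+1}+\text{lower powers}.
$$

For $2\nu\notin\mathbb Z$, every polynomial is therefore uniquely the sum of a constant and the image of a polynomial under $\mathcal L$.

Write $\Lambda=\mu+\sum_{n\ge1}\omega^n\Lambda_n$, so that $Y=O(\omega)$. At order $\omega^n$, the right side of (A.2) is $-\Lambda_n$ plus a polynomial known from lower orders. This fixes $q_n$ and $\Lambda_n$. The first equation then fixes $p_n$, with $p_n(0)=0$. All divisions are by polynomials in $\nu$ alone. Inverting the series for $\Lambda$ gives $\nu$ in terms of $\delta_0$. ∎

With $e=\epsilon+is$, the first two orders are $q_1=-e/\mu$, $p_1=0$, $\Lambda_1=eu/\mu$ and

$$
\Lambda_2=-b^2\frac{\mu+e^2}{\mu}+\frac{\mu+3e^2}{\mu(4\mu-3)}\Big[2w+(2\mu-1)b^2+\frac{3u^2}{2\mu}\Big]-\frac{e^2u^2}{2\mu^3}.
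$$

For $\ell\ge1$ these are regular at $\delta_0=0$. Also $g=\delta$ through order $\omega^2$, because $\alpha=O(\omega^3)$. Now insert the standard expansion

$$
E=\lambda-\frac{2ms^2}{\lambda}a\omega+(H_{\ell+1}-H_\ell-1)a^2\omega^2+\dots,\qquad H_\ell=\frac{2(\ell^2-m^2)(\ell^2-s^2)^2}{(2\ell-1)\ell^3(2\ell+1)} .
$$

The dependence on $a$ cancels through second order. On the physical line this leaves

$$
g=\delta_2\epsilon^2+O(\omega^3), \tag{A.3}
$$

with $\delta_2$ as in (4.4).

## Appendix B: Proof of Result 2

*Linearization.* Wherever $g+\delta\ne0$, put $\zeta=\alpha/(g+\delta)$ and $\tilde k=k/(1+\zeta k)$. Equation (2.5) becomes $L\partial_L\tilde k=\beta-2\delta\tilde k$. Let $\tilde k_0=k_0/(1+\zeta k_0)$, and define

$$
Z=\frac{\delta\tilde k_0-\beta/2}{\Pi},\qquad \chi=\frac{\beta/2-\epsilon JCZ}{\delta}=\tilde k_0-ZC\,(b\delta+i\epsilon b+iJ). \tag{B.1}
$$

Result 1 then gives $\delta\tilde k-\beta/2=Z\Pi e^{-2\delta T}$, which is (4.6). It remains to establish the properties of $\zeta,Z,\chi$.

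*Independence of the boundary condition.* For $\delta_0\ne0$ we have $\zeta=-A_-/B_-$ and $B_+/A_+=\beta/(g+\delta)$. Hence (4.2) yields

$$
Z=\frac{NB_-}{A_++\zeta B_+}. \tag{B.2}
$$

So $Z$ and $\chi$ are admissible, even in $b$, and the same for the outgoing solution.

The equality of the two values of $Z$ is equivalent to

$$
\frac{2\delta\tilde k_0^{\rm in}-\beta}{2\delta\tilde k_0^{\rm out}-\beta}=\frac{(\delta+i\epsilon)(b\delta+iJ)}{(\delta-i\epsilon)(b\delta-iJ)} .
$$

The left side is the cross ratio of $k_0^{\rm in}$ and $k_0^{\rm out}$ with the two fixed points of (2.5). Both sides are inverted by $\delta\to-\delta$, so the identity holds for either sign of $\delta$. After clearing denominators, its even and odd parts in $\delta$ are identities between holomorphic functions. It therefore persists on the physical line.

*The first $2\ell$ orders.* Keep the parameters independent and work modulo $\omega^{2\ell+1}$. Then $\zeta\equiv0$ and $\delta\equiv g$, so $gk_0-\beta/2\equiv Z\,\Pi|_{\delta=g}$.

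The left side and $\Pi|_{\delta=g}$ have coefficients regular at $\delta_0=0$. At $\omega=\delta_0=0$ the latter equals the nonzero polynomial $-\epsilon JC$. By induction on the order, the coefficients of $Z$ through $\omega^{2\ell}$ have no pole at $\delta_0=0$. By (B.1), neither do those of $\chi$.

Call these truncations $Z_*$ and $\chi_*$. By (B.2), $Z_*=1$ at $\omega=\epsilon=\delta_0=0$. We obtain

$$
gk_0-\beta/2=Z_*\Pi|_{\delta=g}+O(\omega^{2\ell+1}),\qquad k=Z_*\bar k|_{\delta=g}+\chi_*+O(\omega^{2\ell+1}). \tag{B.3}
$$

Both sides of each equation are holomorphic, so the errors are locally uniform in the other parameters, including at $\delta_0=0$. We may thus restrict (B.3) to the physical line. There the first equation gives $\beta=O(\omega)$.

*The order of $\alpha$.* The coefficient of $\omega^{2\ell+1}$ in $\alpha$ has degree zero, so it can be evaluated at $b=J=0$. At $\epsilon=\delta_0=0$, substituting $R=e^{-i\omega x}\sum c_nx^n$ gives

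$$
(n-\ell)(n+\ell+1)\,c_n=2i\omega\,(n-s)\,c_{n-1}.
$$

The series starting at $n=-\ell-1$ terminates at $n=s-1$, and the series starting at $n=\ell$ is entire. Both solutions are single valued, so $\mathsf G=0$ there. Hence $\alpha=O(\omega^{2\ell+2})$ on the physical line.

*Holomorphy.* By (A.3), $g$ vanishes to exactly second order, while $\alpha\beta=O(\omega^{2\ell+3})$. For $\ell\ge1$ the root $\delta=g+O(\omega^{2\ell+1})$ is therefore holomorphic, which proves (4.4). Likewise $\zeta=O(\omega^{2\ell})$ is holomorphic.

Equations (B.1) and (B.3) now give

$$
Z=Z_*+O(\omega^{2\ell+1})/\Pi .
$$

For $a<M$, the function $\Pi$ vanishes to first order if $am\ne0$ and to second order if $am=0$. Thus $Z$ is holomorphic with $Z(0)=1$, and $\chi$ is holomorphic by the second form in (B.1).

Finally, $g$ may be replaced by $\delta$ in the second equation of (B.3). The Taylor coefficients of $Z_*$ and $\chi_*$ on the physical line are polynomials in $M,a$, since only $b^2$ appears. Truncating them at order $2\ell$ gives the last statement of Result 2. ∎
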